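# Nash-Williams' Tree-Packing Conjecture for Infinite Graphs with an Excluded Minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1961 Tutte and Nash-Williams showed that a finite $2k$-edge-connected graph has $k$ edge-disjoint spanning trees. Nash-Williams expected the theorem to extend to countable graphs, but in 1989 Aharoni and Thomassen showed that no edge-connectivity forces even two such trees. We study whether excluding a minor restores the conjecture for locally finite graphs. It remains false for planar graphs, even those of bounded degree and tree-width $3$. It is true, with the conjectured bound $2k$, for graphs of tree-width at most $2$. If any fixed outerplanar graph is excluded, then edge-connectivity $24k$ suffices. Neither positive result restricts the number of ends.

## 1. Introduction

Graphs in this paper may have parallel edges but no loops. Paths and cycles are finite, and spanning trees are trees in the ordinary sense. Tutte [13] and Nash-Williams [8] characterised the finite graphs with $k$ edge-disjoint spanning trees, and their condition holds in every $2k$-edge-connected graph. Nash-Williams conjectured that the characterisation extends to countable graphs [9]. Oxley [10] disproved this, leaving the following weaker form.

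**Conjecture 1.1** (after Nash-Williams). *Every countable $2k$-edge-connected graph has $k$ edge-disjoint spanning trees.*

Aharoni and Thomassen [1] disproved this form too, with locally finite graphs of arbitrarily high connectivity that have no two edge-disjoint spanning trees. Later positive results either replace trees by topological spanning trees [3, Chapter 8] or restrict the behaviour of the graph at infinity. Rayless, finitely edge-separable graphs are treated in [2]. For locally finite graphs the main result is due to Lehner.

**Theorem 1.2** (Lehner [7]). *A $(2k+2)$-edge-connected locally finite graph with at most countably many ends has $k$ edge-disjoint spanning trees.*

We restrict the finite minors instead. The first class to consider is that of planar graphs, which in the infinite case can be arbitrarily highly connected. Georgakopoulos [5] constructed highly connected planar graphs in which the vertex set of every cycle is a separator, but that property does not exclude edge-disjoint spanning trees. To our knowledge Conjecture 1.1 has not been decided for planar graphs. We decide it, and we find the exact tree-width at which it fails.

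**Theorem 1.3.** *For every $\lambda$ there is a countable $\lambda$-edge-connected planar graph of bounded degree and tree-width at most $3$ with no two edge-disjoint spanning trees. There is also a simple $\lambda$-connected planar graph of bounded degree with no two edge-disjoint spanning trees.*

**Theorem 1.4.** *Every $2k$-edge-connected locally finite graph with no $K_4$ minor has $k$ edge-disjoint spanning trees.*

Thus Conjecture 1.1 holds for locally finite graphs with no $K_t$ minor if and only if $t\le 4$. It holds for those of tree-width at most $w$ if and only if $w\le 2$.

Our third result finds one graph inside every sufficiently connected counterexample. Let $\Omega$ have vertices $u_\sigma,v_\sigma$ for all finite binary words $\sigma$, and edges
$$u_\sigma v_\sigma,\qquad u_\sigma u_{\sigma0},\qquad v_{\sigma0}u_{\sigma1},\qquad v_{\sigma1}v_\sigma .$$
This is a binary tree of hexagons. Contracting the edges of the last three kinds gives a binary tree of triangles, so every finite outerplanar graph is a minor of $\Omega$.

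**Theorem 1.5.** *Let $G$ be a $24k$-edge-connected locally finite graph. Then $G$ has $k$ edge-disjoint spanning trees, or $G$ contains a subdivision of $\Omega$ whose ends lie in distinct ends of $G$.*

So edge-connectivity $24k$ suffices whenever a finite outerplanar graph is excluded as a minor. Since $\Omega$ has uncountably many ends, Theorem 1.5 also extends Theorem 1.2, apart from the constant. We have not optimised that constant, and we do not classify all minor-closed classes.

The positive proofs use Thomassen's boundary-linked sets [12]. We pack trees in a finite contraction and then repeatedly open the contracted sets. The difficulty is to make each tree cross such a set along a finite path while leaving room for the other trees. Theorem 1.3 shows that this can be impossible.

## 2. Boundary-linked sets

In Sections 2, 3, 4 and 6, $G=(V,E)$ is infinite, connected and locally finite. For $X\subseteq V$, let $\delta(X)$ be the set of edges with exactly one end in $X$.

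**Definition 2.1.** A *piece* is a nonempty set $X\subseteq V$ with $\delta(X)$ finite. An end *lies in* $X$ if its rays have tails in $X$. A piece $X\ne V$ is *boundary-linked* if the edges of $\delta(X)$ are the first edges of pairwise edge-disjoint rays that otherwise run in $G[X]$ and belong to one end of $G[X]$.

Nonempty unions, intersections and differences of two pieces are pieces. Distinct ends lie in disjoint pieces. We use two standard consequences of compactness and Menger's theorem (see [3, Chapter 8]).

* **(F1)** If each end in a piece $X$ is assigned a piece containing it, then finitely many of the assigned pieces cover all but finitely many vertices of $X$.
* **(F2)** Let $\omega$ be an end, and let $A\subseteq V$ avoid some piece containing $\omega$. Either there are $n$ disjoint $\omega$-rays starting in $A$, or some set of fewer than $n$ vertices meets every $\omega$-ray starting in $A$.

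**Theorem 2.2** (Thomassen [12, Theorem 1]). *Every piece can be partitioned into finitely many singletons and boundary-linked pieces.*

The *quotient* of a graph by a vertex partition is obtained by identifying each part to a vertex and deleting loops.

**Theorem 2.3** (Tutte [13], Nash-Williams [8]). *A finite graph has $k$ edge-disjoint spanning trees if and only if, for all $p$, every quotient with $p$ vertices has at least $k(p-1)$ edges. In particular, this holds if the graph is $2k$-edge-connected.*

It follows that if $n\ge2$ vertices span at least $k(n-1)$ edges, then some set of at least two of them induces a graph with $k$ edge-disjoint spanning trees. Indeed, a minimal set of at least two vertices satisfying that inequality meets the condition of Theorem 2.3.

The next lemma is a form of an observation of Lehner [7] on the sides of minimum cuts.

**Lemma 2.4.** *Let $G$ be $2m$-edge-connected and let $X$ be boundary-linked. Every partition of $X$ into $p$ pieces has at least $m(p-1)$ edges between its parts. In particular, $G[X]$ is $m$-edge-connected, and its quotient by any finite partition into pieces has $m$ edge-disjoint spanning trees.*

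*Proof.* Let $P_0$ be the part containing the end of the witnessing rays. Let $e$ count the edges between parts, and let $e_0$ count those incident with $P_0$. Let $b$ count the edges of $\delta(X)$ not incident with $P_0$. Each of these $b$ edges starts a ray that enters $P_0$, so $b\le e_0$. Hence
$$2m(p-1)\le\sum_{P\ne P_0}|\delta(P)|=2e-e_0+b\le 2e .$$
The remaining assertions follow from the case $p=2$ and from Theorem 2.3. ∎

## 3. Sequence of partial packings in an infinite graph

Fix $k$. A piece $X$ is *packable* if $G[X]$ has $k$ edge-disjoint spanning trees. Singletons are packable. If $X$ is partitioned into packable pieces and the quotient has $k$ edge-disjoint spanning trees, then $X$ is packable.

**Definition 3.1.** A *partial packing* of a piece $X$ consists of finitely many disjoint boundary-linked subsets of $X$, called its *open sets*, and disjoint sets $T_1,\dots,T_k$ of edges of $G[X]$. No $T_i$ has an edge inside an open set, and each graph $(X,T_i)$ becomes connected when every open set is identified to a vertex.

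Suppose $X$ is partitioned into finitely many packable or boundary-linked pieces, and the quotient has $k$ edge-disjoint spanning trees. Adding the trees of the packable parts, and declaring the other parts open, gives a partial packing.

We *refine* a partial packing by replacing open sets with partial packings of those sets, finitely many times. Refining only enlarges the sets $T_i$.

**Lemma 3.2.** *Let $\mathcal F$ be a nonempty family of partial packings of $X$. Suppose that for every member of $\mathcal F$, every $i$, and all $z,z'\in X$, some refinement of that member lies in $\mathcal F$ and has a $z$–$z'$ path in $T_i$. Then $X$ is packable.*

*Proof.* There are countably many triples $(i,z,z')$. Treat them one after another by successive refinements. The unions of the resulting sets $T_i$ form $k$ edge-disjoint connected spanning subgraphs of $G[X]$. ∎

We will verify the hypothesis as follows. Suppose $z$ and $z'$ lie in no open set. Choose a $z$–$z'$ path in $T_i$ with the open sets identified to vertices. If it enters an open set $U$ at $a\in U$ and leaves it from $b\in U$, call $(U,a,b)$ a *passage*.

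It then suffices to find, for each passage, a partial packing of $U$ with an $a$–$b$ path in $T_1$. After renumbering, these give the required refinement.

## 4. Graphs with no $K_4$ minor

We begin with a known property of series-parallel graphs and include its proof.

**Lemma 4.1.** *Let a graph with no $K_4$ minor be partitioned into two connected vertex sets $Y$ and $Z$. Then every cycle has at most two edges between $Y$ and $Z$.*

*Proof.* Suppose a cycle $C$ has at least four such edges. By passing to connected subsets of $Y$ and $Z$, we may assume that the graph is finite. Contract the edges of $C$ that lie within $Y$ or within $Z$. Then repeatedly contract an edge within $Y$ or $Z$ that has an end outside $C$.

Now $C$ is spanning and alternates between $Y$ and $Z$. Since $Y$ is connected, some chord joins two vertices of $Y$. Both arcs between its ends meet $Z$, and $Z$ is connected, so another chord crosses it. This gives a $K_4$ minor. ∎

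A *region* is a boundary-linked piece $U$ such that $G-U$ is connected.

**Lemma 4.2.** *If $G$ is $2$-edge-connected and $A\neq V$ is a connected piece, then $V\setminus A$ can be partitioned into finitely many singletons and regions.*

*Proof.* Start with the partition from Theorem 2.2. Its parts are connected by Lemma 2.4. Suppose a boundary-linked part $U$ is not a region. Add to $U$ all components of $G-U$ other than the one containing $A$. These components are unions of parts. The enlarged set has connected complement, and its boundary is a subset of $\delta(U)$, so it is a region. The number of parts has decreased, so this process terminates. ∎

**Lemma 4.3.** *Let $G$ be $2k$-edge-connected with no $K_4$ minor. Let $U$ be a region, and let $a,b\in U$ be ends of two distinct edges of $\delta(U)$. Then $U$ has a partial packing whose open sets are regions and in which $T_1$ contains an $a$–$b$ path.*

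*Proof.* Let $Q$ be any $a$–$b$ path in $G[U]$. Apply Lemma 4.2 with $A=(V\setminus U)\cup V(Q)$. Together with the singletons of $V(Q)$, this partitions $U$. Let $\Gamma$ be the finite quotient of $G[U]$. We need $k$ edge-disjoint spanning trees of $\Gamma$, the first of which contains $Q$.

Consider a partition of $V(\Gamma)$ into $p$ connected sets. Let $e$ be the number of edges of the quotient, and let $\nu$ be the cycle rank of the image of $Q$ in it. We claim that it suffices to prove
$$e\ge k(p-1)+\nu \tag{1}$$
for every such partition.

To see this, apply the matroid union theorem [11] to the cycle matroids of $\Gamma/Q$ and of $k-1$ copies of $\Gamma-E(Q)$. Put $n=|V(\Gamma)|$, and let $r$ be the rank function of $\Gamma$. The rank of the union is the minimum over $D\subseteq E(\Gamma)\setminus E(Q)$ of
$$|E(\Gamma)\setminus(E(Q)\cup D)|+r(D\cup E(Q))-|E(Q)|+(k-1)r(D).$$
For the partition into components of $(V(\Gamma),D)$, this expression is at least $e-\nu+k(n-p)-|E(Q)|$. By (1), that is at least $k(n-1)-|E(Q)|$, as required.

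To prove (1), contract $G-U$ to a vertex $s$. The path $Q$ and the two given boundary edges form a cycle $C$ through $s$. Next contract the $p$ parts, and call the resulting graph $\Gamma'$. It is $2k$-edge-connected, and hence so is each of its blocks.

Since $G[U]$ is connected, $s$ lies in a single block $B_0$. Let $h$ be the number of other blocks. Each of those blocks $B$ has minimum degree at least $2k$, and hence at least $k|V(B)|$ edges.

Merge every vertex outside $B_0$ with the vertex of $B_0$ that separates it from $s$. Lemma 2.4, applied to the resulting partition of $U$, shows that $B_0-s$ has at least $k(|V(B_0)|-2)$ edges. Summing over the blocks gives
$$e\ge k(p-1)+kh .$$

The edges of $C$ in a block $B$, if there are any, form a closed trail. Suppose this trail has degree at least $4$ at a part $Y$. The graph $B-Y$ is connected, so all these edges lead from $Y$ into one component $Z$ of $\Gamma'-Y$. Both $Z$ and its complement are connected, also before the parts are contracted. This contradicts Lemma 4.1.

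Thus $C$ meets each block in at most one cycle, and its cycle in $B_0$ passes through $s$. Hence $\nu\le h$, and (1) follows. ∎

*Proof of Theorem 1.4.* We may assume that $G$ is infinite. Let $\mathcal F$ consist of the partial packings of $V$ whose open sets are regions. It is nonempty, by Lemma 4.2 applied to a singleton and by Theorem 2.3.

Take a member of $\mathcal F$, an index $i$, and vertices $z,z'$. If $z$ lies in an open set $U$, let $A$ consist of $V\setminus U$ and the vertices of a path from $V\setminus U$ to $z$. Lemmas 4.2 and 2.4 give a refinement in $\mathcal F$ in which $z$ lies in no open set. Do the same for $z'$.

Lemma 4.3 now applies to every passage. Lemma 3.2 completes the proof. ∎

## 5. Paths in finite graphs

The following lemma takes the place of Lemma 4.1 in the proof of Theorem 1.5. In the application, the edges of $F$ stand for infinite parts of the graph that a path must avoid.

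**Lemma 5.1.** *Let $\Gamma$ be a finite $12k$-edge-connected graph, let $x\ne y$ be vertices, and let $F\subseteq E(\Gamma)$. Suppose that*

1. *no $x$–$y$ path has two edges in $F$, and*
2. *any $n\ge 2$ vertices span fewer than $k(n-1)$ edges outside $F$.*

*If $Q$ is an $x$–$y$ path with no edge in $F$, then $\Gamma-E(Q)$ is $2k$-edge-connected.*

*Proof.* Suppose some cut has fewer than $2k$ edges outside $Q$, and delete those edges. Add an auxiliary edge $xy$, and keep only the block containing the cycle $Q+xy$.

We now have a $10k$-edge-connected graph, still called $\Gamma$, such that $\Gamma+xy$ is a block. Its vertices are partitioned into nonempty sets $Y$ and $Z$, and every edge between them lies on $Q$. We call $Y$ and $Z$ the *colours*. Each edge outside $Q$ has the common colour of its ends.

Every vertex has at least $10k-2\ge 8k$ edges outside $Q$. This gives the following observation.

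> $(\dagger)$ Let $W$ be a set of vertices incident with no edge of $F$. Suppose all edges outside $Q$ at $W$ have both ends in $W\cup S$, where $|S|\le4$. Then $W=\emptyset$.

Otherwise $W\cup S$ would span at least $4k|W|\ge k(|W|+3)$ edges outside $F$, contrary to (2). In particular, $F$ has edges of both colours.

A *jump* is a path that contains an edge of $F$ and meets $Q$ in exactly its two ends. Its *span* is the subpath of $Q$ between those ends. Every edge of $F$ lies on a jump, since $\Gamma+xy$ is a block. Each jump has a single colour.

Two jumps of different colours are disjoint. If their spans were disjoint or crossed, both jumps would lie on one $x$–$y$ path. So by (1), one span lies strictly inside the other, and we say that the one jump is *inside* the other.

A *section* is a subgraph $N$ of $\Gamma$ with two properties:

* $N$ meets $Q$ in a nontrivial subpath, whose ends are called the *terminals* of $N$;
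* $N$ contains all edges at its other vertices, which are called *inner*.

A jump through an edge of a section lies in that section. The graph $\Gamma$ is itself a section. Choose a minimal section $N$ that has edges of $F$ of both colours, and let $s,t$ be its terminals.

**Claim.** *Let $J,J'$ be jumps in $N$ of different colours, with $J'$ inside $J$. Then $J'$ lies in a section $N'\subseteq N$ whose terminals are on the span of $J$, and all of whose edges in $F$ have the colour of $J'$.*

Let $a,b,c,d$ be the ends of the two jumps in their order on $Q$. Let $C$ be obtained from $Q+xy$ by replacing $aQd$ with $J$, and put $D=J'\cup bQc$. These are disjoint cycles. Let $f\in F$ lie on $J$.

Suppose there are three disjoint $D$–$C$ paths. Two of them end in the same component of $C-xy-f$. Join their other ends by the arc of $D$ that contains an edge of $F$. Using this detour in $C-xy$ gives an $x$–$y$ path with two edges in $F$, a contradiction.

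By Menger's theorem, two vertices therefore separate $D$ from $C$. They are necessarily some $s'\in aQb$ and $t'\in cQd$. Let $N'$ consist of $s'Qt'$, the jump $J'$, and all components of $\Gamma-\{s',t'\}$ that meet $D$, together with their edges to $s'$ and $t'$.

These components avoid $C$, $aQs'$ and $t'Qd$. Hence $N'$ is a section contained in $N$, and it does not contain $f$. The minimality of $N$ proves the Claim.

We may assume that $N$ has a $Z$-jump $J$ with a $Y$-jump inside it. If $J$ were inside a $Y$-jump of $N$, the Claim would put $J$ in a section whose edges in $F$ all have colour $Z$. That section would also contain the $Y$-jump inside $J$, which is impossible. So every $Y$-jump of $N$ is inside $J$.

Apply the Claim to $J$ and each $Y$-jump of $N$. Any two of the resulting sections share an edge of $Q$. For otherwise their two jumps have edge-disjoint spans. Moreover, neither jump has an inner vertex in the other section, since it could enter that section only at a terminal. The two jumps would then lie on one $x$–$y$ path.

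Consequently the union $N_1$ of these sections is a section. Its terminals $s_1,t_1$ lie on the span of $J$. It contains all $Y$-coloured edges of $F$ in $N$, and no $Z$-coloured edge of $F$.

Apply $(\dagger)$ twice, with $S=\{s,t,s_1,t_1\}$. It shows that

* no inner vertex of $N_1$ belongs to $Z$, and
* no inner vertex of $N$ outside $N_1$ belongs to $Y$.

Put $U=Y\cap V(N_1)$. This set is nonempty and meets $Q$ in a subpath, so at most two edges of $Q$ leave it. The ends of $J$ belong to $Z$, so all vertices of $U$ are inner vertices of $N$. Every other edge leaving $U$ therefore joins $\{s_1,t_1\}$ to $\{s,t\}$ and is not in $F$. By (2), there are fewer than $4k$ such edges. Hence $|\delta(U)|<4k+2<10k$, a contradiction. ∎

## 6. Outerplanar minors

*Proof of Theorem 1.5.* Suppose $G$ does not have $k$ edge-disjoint spanning trees. Blocks inherit edge-connectivity, and packings of the blocks combine to a packing of $G$. We may therefore assume that $G$ is $2$-connected. It is infinite by Theorem 2.3. By Lemma 2.4, every boundary-linked piece induces a $12k$-edge-connected graph.

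Call an end *tame* if it lies in a piece all of whose boundary-linked subsets are packable. Call it *wild* otherwise. By (F1) and Theorem 2.2:

> $(\ast)$ A piece containing no wild end can be partitioned into finitely many packable pieces.

In particular, $G$ has a wild end.

**Step 1. No piece contains exactly one wild end.**

Suppose $\alpha$ is the only wild end in some piece. That piece has a boundary-linked subset $Y_0$ that is not packable. By $(\ast)$ and Theorem 2.3, $\alpha$ lies in $Y_0$.

Choose connected pieces $Y_0\supsetneq Y_1\supsetneq\cdots$ that contain $\alpha$ and have empty intersection. Partition each $Y_n\setminus Y_{n+1}$ by $(\ast)$. The resulting quotient of $G[Y_0]$ is locally finite and $12k$-edge-connected. It has one end, because each connected set $Y_n$ comprises all but finitely many parts. By Theorem 1.2, $Y_0$ is packable, a contradiction.

**Step 2. Finding $\Omega$.**

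Let $u\ne v$ be vertices. A *$u$–$v$ line through an end $\alpha$* is a pair of disjoint $\alpha$-rays starting at $u$ and $v$.

A *$u$–$v$ line through two distinct ends* consists of a ray from $u$ in one of the ends, a ray from $v$ in the other, and a double ray with one tail in each. These three are required to be pairwise disjoint.

Suppose first that the following holds.

> $(\ast\ast)$ For every piece $X$, if $G[X]$ has a $u$–$v$ line through a wild end, then it has a $u$–$v$ line through two wild ends.

We construct a subdivision of $\Omega$. For each word $\sigma$ we maintain a piece $X_\sigma$ and two disjoint rays in $G[X_\sigma]$ belonging to the same wild end. For the empty word, take $X_\sigma=V$. The two rays exist by (F2), since $G$ is $2$-connected.

Given $X_\sigma$, join its two rays by a path in $G[X_\sigma]$ that meets them only in its ends $u_\sigma$ and $v_\sigma$. Delete from $X_\sigma$ this path and the initial segments of the rays up to $u_\sigma$ and $v_\sigma$. Apply $(\ast\ast)$ to the two remaining tails in the remaining piece.

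The resulting line consists of three disjoint finite paths that link up four tails, two in each of two wild ends. Inside the remaining piece, choose disjoint pieces $X_{\sigma0}$ and $X_{\sigma1}$ containing these ends. Shorten the tails so that they lie in the corresponding pieces, and delete all other vertices of the line from those pieces. There are only finitely many such vertices.

Continuing in this way produces a subdivision of $\Omega$. Its distinct ends lie in disjoint pieces, and hence in distinct ends of $G$.

It remains to show that $(\ast\ast)$ cannot fail. Suppose that $G[X]$ has a $u$–$v$ line through a wild end $\alpha$, but none through two wild ends.

Add an auxiliary edge $uv$ to $G[X]$. The block containing this edge contains the line. Each component of $G[X]$ outside that block has at most one neighbour in the block, so it is incident with $\delta(X)$ by $2$-connectivity. There are thus finitely many such components, and the vertex set of the block is a piece.

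We may therefore assume that $G[X]+uv$ is $2$-connected. By (F2), $G[X]$ then has a $u$–$v$ line through every end in $X$.

**Step 3. No wild end in $X$ has three disjoint rays.**

Suppose a wild end $\beta$ has three disjoint rays, which we may take in $G[X]$. Let $S_0$ consist of $u$ and their first vertices. For $j=0,1,2$, make the following choices in turn:

* $Z_j$ is the component of $G[X]-S_j$ containing $\beta$;
* $L_j\subseteq Z_j$ is a finite connected set containing all vertices of $Z_j$ with a neighbour in $S_j$;
* $S_{j+1}=S_j\cup L_j$.

The sets $L_0,L_1,L_2$ are disjoint, and every path in $G[X]$ from $S_0$ to $Z_2$ meets all three.

By Step 1, $Z_2$ contains a wild end $\gamma\ne\beta$. Let $L$ be a $u$–$v$ line through $\gamma$ in $G[X]$. Any two vertices miss some $L_j$ and one of the three $\beta$-rays, so they do not separate $L$ from $\beta$. By (F2), $G[X]$ has three disjoint $\beta$-rays that start on $L$, and we may assume that they otherwise avoid $L$.

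Two of these rays start on the same ray of $L$. Replacing the segment between their first vertices by these two rays gives a $u$–$v$ line through $\beta$ and $\gamma$. This is a contradiction.

**Step 4. Covering the wild ends.**

A *pole* is a connected piece $C\subseteq X\setminus\{u,v\}$ that contains a wild end and has exactly two neighbours $s,t$ outside $C$, both in $X$.

A $u$–$v$ line through that end enters $C$ via $s$ and $t$. It therefore supplies both of the following:

* an $s$–$t$ line through a wild end, lying in $C\cup\{s,t\}$;
* two disjoint paths from $\{u,v\}$ to $\{s,t\}$ in $G[X]-C$.

> $(\ast\ast\ast)$ Let $Y\subseteq X$ be a piece and let $S$ be finite. The wild ends in $Y$ are covered by finitely many pairwise disjoint, pairwise non-adjacent poles that lie, together with their neighbours, in $Y\setminus S$.

To prove this, take the finite set consisting of $S$, $u$, $v$, the ends of the edges in $\delta(Y)$, and all neighbours of these vertices. By Step 3 and (F2), two vertices separate it from any given wild end in $Y$. This gives a pole around that end with the required location.

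Every tame end lies in a piece with no wild end. By (F1), finitely many of the poles therefore cover all wild ends in $Y$.

If two poles are disjoint but adjacent, their union has at most two neighbours. If they intersect, the same follows from submodularity of the number of neighbours, because their intersection has at least two neighbours. In either case their union is a pole. Merging poles repeatedly proves $(\ast\ast\ast)$.

**Step 5. Crossing a boundary-linked piece.**

*Let $Y\subseteq X$ be boundary-linked, and let $a,b\in Y$. Suppose that $a=b$, or that $G[Y]$ has no $a$–$b$ line through two wild ends. Then $Y$ has a partial packing with an $a$–$b$ path in $T_1$.*

Choose an $a$–$b$ path in $G[Y]$. Using $(\ast\ast\ast)$, cover the wild ends in $Y$ by poles that avoid this path. By $(\ast)$, the rest of $Y$ has a finite partition into packable pieces. Choose one with as few parts as possible.

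Form a finite graph $\Gamma$ on these parts, keeping all edges of $G$ between them. For each pole whose neighbours $s,t$ lie in different parts, add parallel edges between those parts. Their number is the maximum number of edge-disjoint $s$–$t$ paths through the pole. Let $F$ be the set of added edges.

By Menger's theorem, every cut of $\Gamma$ extends to a cut of $G[Y]$ of the same size. Thus $\Gamma$ is $12k$-edge-connected or has only one vertex.

Let $x,y$ be the parts containing $a,b$. The chosen path yields an $x$–$y$ path $Q$ in $\Gamma-F$, which is trivial if $x=y$. If $x\ne y$, then the hypotheses of Lemma 5.1 hold:

1. An $x$–$y$ path with two edges of $F$ would expand to an $a$–$b$ line through two wild ends.
2. A violation of (2) would let us merge several parts into one packable piece, by the remark after Theorem 2.3.

In all cases, therefore, every cut of $\Gamma-E(Q)$ has at least $2k$ edges.

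Partition each pole by Theorem 2.2. Let $\Gamma^*$ be the quotient of $G[Y]$ by all the parts now chosen. A cut of $\Gamma^*-E(Q)$ that splits the vertices of $\Gamma$ is at least as large as the corresponding cut of $\Gamma-E(Q)$. Any other cut has one side within the poles, so it contains no edge of $Q$ and has at least $12k$ edges.

Hence $\Gamma^*-E(Q)$ has $k$ edge-disjoint spanning trees. These give a partial packing of $Y$ whose open sets lie in the poles. Add $E(Q)$ to $T_1$. Since $T_1$ contains a spanning tree of each part on $Q$, it now contains an $a$–$b$ path.

**Step 6. Every boundary-linked $Y_0\subseteq X$ is packable.**

We apply Lemma 3.2 to the family of all partial packings of $Y_0$. This family is nonempty, since $Y_0$ itself can be the only open set. Take a member, an index $i$, and $z,z'\in Y_0$.

In each open set, use $(\ast\ast\ast)$ to cover the wild ends by poles avoiding $z$ and $z'$. Partition the poles by Theorem 2.2, and partition the remainder by $(\ast)$. By Lemma 2.4, we obtain a refinement in which every open set lies in one of these poles.

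Consider a $z$–$z'$ path as in Section 3, and expand each of its passages to a path within the corresponding open set. Let $(Y,a,b)$ be a passage, where $Y$ lies in a pole $C$ with neighbours $s,t$. The expanded path contains an $s$–$t$ subpath through $C$.

By Step 4, this subpath extends to a $u$–$v$ path in $G[X]$ that meets $Y$ precisely in an $a$–$b$ subpath. An $a$–$b$ line through two wild ends in $G[Y]$ would therefore give a $u$–$v$ line through two wild ends in $G[X]$. No such line exists.

Thus Step 5 applies to every passage, and Lemma 3.2 shows that $Y_0$ is packable.

Step 6 says that $X$ witnesses that $\alpha$ is tame. This contradiction proves $(\ast\ast)$, and with it the theorem. ∎

## 7. Planar graphs

Following Aharoni and Thomassen [1], we arrange that every path between two specified vertices contains all the edges of some cut. We obtain this by repeatedly substituting one finite graph into itself. Joó [6] used a recursion of this kind to construct digraphs without edge-disjoint back-and-forth paths.

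A countable graph is planar if all its finite subgraphs are planar [4]. The analogous statement holds for tree-width at most $3$ (see [3, Chapter 12]).

*Proof of Theorem 1.3.* Let $\lambda\ge2$, and put $m=2\lambda+1$. Start with two vertices $x_0,y_0$ and no edges, and *mark* this pair as generation $0$.

For each marked pair $\{x,y\}$ of generation $n$, add a path
$$x,\ r_1,\ r_2,\ \dots,\ r_m,\ y$$
with new inner vertices. Give $xr_1$ and $r_my$ multiplicity $\lambda$, and leave the $2\lambda$ edges $r_ir_{i+1}$ single. Mark the pairs $\{r_i,r_{i+2}\}$, for $1\le i\le m-2$, as generation $n+1$. These are the *children* of $\{x,y\}$. Marked pairs are not edges.

Let $G$ be the union of all generations. Its maximum degree is at most $2\lambda+2$. For a marked pair $p$, let $G_p$ consist of the paths added at $p$ and at all its descendants. This subgraph is attached to the rest of $G$ only at the two vertices of $p$.

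*Planarity and tree-width.* Let $B$ consist of one added path, with its marked pair and its children drawn as additional edges. The vertices $r_1,\dots,r_m$ induce a strip of triangles, and the path $r_1xy\,r_m$ can be drawn outside that strip. So $B$ is planar. The bags
$$\{x,r_1,y\},\quad \{r_1,r_2,r_3,y\},\quad\dots,\quad\{r_{m-2},r_{m-1},r_m,y\}$$
show that it has tree-width at most $3$.

Every finite subgraph of $G$ is contained in a graph obtained by gluing copies of $B$ along edges, one at a time. Such gluing preserves both properties.

*Edge-connectivity.* Delete a set $D$ of fewer than $\lambda$ edges. We show by downward induction on the generation that the two vertices of each marked pair $p$ are connected in $G_p-D$. This is clear for all sufficiently late generations, since their paths are intact.

Suppose it holds for the children of $p=\{x,y\}$. Then the vertices $r_1,r_3,\dots,r_m$ are connected to one another. They are connected to $x$ and $y$ because the two outer edges have multiplicity $\lambda$. This completes the induction.

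The vertices $r_2,r_4,\dots,r_{m-1}$ are likewise connected to one another, and one of the $2\lambda$ single edges survives to join them to the odd vertices. Hence all vertices of each added path lie in one component of $G-D$. It follows that $G-D$ is connected.

*Paths contain cuts.* Let $P$ be an $x_0$–$y_0$ path. Choose a marked pair $p=\{x,y\}$ of largest generation such that $P$ has an $x$–$y$ subpath $P'$ in $G_p$. There is such a pair because $P$ is finite.

If $P'$ used an edge of $G_q$ for a child $q$ of $p$, it would traverse $G_q$ between the two vertices of $q$. This would contradict the choice of $p$. Therefore $P'=xr_1\cdots r_my$.

Let $X$ be the union of the vertex sets of the graphs $G_q$, where $q=\{r_i,r_{i+2}\}$ and $i$ is even. Then $\delta(X)$ consists exactly of the $2\lambda$ single edges of $P'$. Thus $G-E(P)$ is disconnected.

Every connected spanning subgraph of $G$ contains an $x_0$–$y_0$ path. So $G$ has no two edge-disjoint connected spanning subgraphs. This proves the first assertion.

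*The simple $\lambda$-connected graph.* Define a planar graph $\Pi$ in levels. Level $0$ has $2\lambda+2$ vertices, and each vertex is joined to $\lambda$ children of its own on the next level. Join the vertices of each level in a cycle, in their planar order. Draw the cycles concentrically, with level $0$ outermost.

After deleting fewer than $\lambda$ vertices from $\Pi$, every remaining vertex still has a child. It can therefore reach the levels beyond all deleted vertices, and these levels form a connected graph. Thus $\Pi$ is $\lambda$-connected.

Replace each vertex of $G$ by a copy of $\Pi$. Attach its incident edges to distinct vertices of level $0$, in the cyclic order given by a planar drawing of $G$. The resulting graph $G'$ is simple and planar, and it has maximum degree at most $\lambda+3$.

The edges between the copies form a matching. Deleting fewer than $\lambda$ vertices therefore destroys fewer than $\lambda$ of these edges, and it leaves each copy connected. Since $G$ is $\lambda$-edge-connected, $G'$ is $\lambda$-connected.

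Finally, contracting the copies of $\Pi$ would turn two edge-disjoint spanning trees of $G'$ into two edge-disjoint connected spanning subgraphs of $G$. We have shown that these do not exist. ∎
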